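\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title{\bf A short proof of the Kadec--Pe\l czy\'nski theorem\\ in $L^p$, $1\le p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkes and Tichy showed that a normalized, weakly null sequence in $L^p$, $1\le p<2$, with uniformly integrable $p$-th powers and limit random measure $\mu$ has a subsequence equivalent to the unit vector basis of $\ell^2$ exactly when $\int x^2\,d\mu(x)\in L^{p/2}$. We give a short elementary proof. For sufficiency, truncation and an explicit change of density move the problem to $L^2$, where Taylor's formula settles it. Necessity follows from Khintchine's inequality and Mazur's lemma.
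\end{abstract}

\section{Introduction}

A sequence $(x_n)$ in a Banach space is \emph{equivalent to the unit vector basis of $\ell^2$} if there are constants $c,C>0$ with
$$
c|a|\le \Big\|\sum_{k=1}^N a_kx_k\Big\|\le C|a|
\qquad (N\ge1,\ a\in\R^N),
$$
where $|a|=(\sum a_k^2)^{1/2}$. Kadec and Pe\l czy\'nski \cite{KP} proved that from a normalized weakly null sequence in $L^p(0,1)$, $p>2$, one can always extract a subsequence equivalent to the unit vector basis of either $\ell^2$ or $\ell^p$. For $1\le p<2$, Berkes and Tichy \cite{BT} found a probabilistic criterion for the existence of a subsequence of the first kind. Our aim is to prove their criterion by elementary means.

Let $(X_n)$ be real random variables on a probability space $(\Omega,\mathcal F,P)$, and write $\|\cdot\|_p$ for the norm of $L^p=L^p(P)$. The sequence is \emph{determining} if, for each event $A$ with $P(A)>0$, it converges in distribution under $P(\cdot\mid A)$. Denote the limit distribution function by $F_A$. All these limits are described by a single random probability measure $\mu$ on $\R$, the \emph{limit random measure} of the sequence (see \cite{Al,BR}):
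\begin{equation}\label{mu}
F_A(t)=\E\big(\mu(-\infty,t]\mid A\big)
\quad\text{at the continuity points $t$ of $F_A$.}
\end{equation}
This defining relation is all that we shall use about $\mu$.

\begin{theorem}[Berkes and Tichy \cite{BT}]\label{main}
Suppose that $1\le p<2$ and that $(X_n)$ is a determining sequence with limit random measure $\mu$. Assume that $(X_n)$ is weakly null in $L^p$, that $\|X_n\|_p=1$ for all $n$, and that the variables $|X_n|^p$ are uniformly integrable. Put
$$
V=\int_{\R}x^2\,d\mu(x)\in[0,\infty].
$$
Then some subsequence of $(X_n)$ is equivalent in $L^p$ to the unit vector basis of $\ell^2$ if and only if
\begin{equation}\label{cond}
\E V^{p/2}<\infty .
\end{equation}
\end{theorem}

In \cite{BT}, sufficiency is proved by comparing a subsequence with an exchangeable sequence on an enlarged probability space. The comparison follows Aldous \cite{Al} and rests on equicontinuity in the Wasserstein metric, a uniform convergence theorem of Ranga Rao and the Marcinkiewicz--Zygmund inequality. Necessity is deduced from a structure theorem of Berkes and P\'eter \cite{BP}, Esseen's concentration inequality and a central limit theorem for subsequences. The recent extension to Orlicz spaces by Berkes, Stefanescu and Tichy \cite{BST} follows the same route in both directions. That route also produces a subsequence $(1+\e)$-equivalent to the exchangeable one. This refinement is not part of Theorem \ref{main}, and we do not reprove it.

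The proof below needs none of these tools, and it treats $p=1$ and $p>1$ together. The main observation is that, under (\ref{cond}), a suitably truncated subsequence is bounded in $L^2(Q)$, where $dQ=(1+V)^{p/2-1}dP$, and that
$$
L^2(Q)\subset L^p(P)\subset L^1(Q).
$$
It is therefore enough to find an upper estimate in $L^2(Q)$ and a lower estimate in $L^1(Q)$. One selection, made in Lemma \ref{select}, gives both. For the converse, averaging over signs bounds the convex combinations of the squares of the subsequence in $L^{p/2}$, and this bound passes to $V$.

The individual devices have a history. Change of density is familiar from the work of Rosenthal \cite{Ro} and Maurey \cite{Ma}, and truncation at growing levels along a subsequence from that of Koml\'os \cite{Ko}. Lemma \ref{select} is a selection result of the kind surveyed by Gaposhkin \cite{Ga}, and its statement is not new: the upper estimate is standard, and the lower one is contained in a theorem of Aldous and Fremlin \cite{AF}. We prove it directly by following a convex function along the partial sums, as is commonly done for martingale inequalities. Averaging over signs is classical in this subject, and limits of squares are used together with random measures, for $p>2$, by Haydon, Odell and Schlumprecht \cite{HOS}. No result of these papers is assumed in the proof.

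\section{Some lemmas}

We first restate (\ref{mu}) in terms of test functions.

\begin{lemma}\label{test}
Let $(X_n)$ be determining, with limit random measure $\mu$. If $f:\R\to\R$ is bounded and continuous and $g\in L^1(P)$, then
$$
\E\big(g f(X_n)\big)\longrightarrow \E\Big(g\int_\R f\,d\mu\Big).
$$
\end{lemma}

\begin{proof}
By (\ref{mu}), the limit law of $X_n$ under $P(\cdot\mid A)$ is the measure $B\mapsto\E(\mu(B)\mid A)$. This is the assertion for $g=1_A$. The general case follows because $f$ is bounded and simple functions are dense in $L^1(P)$.
\end{proof}

\begin{lemma}\label{select}
Let $Q$ be a finite measure and let $(Y_n)$ be a bounded, weakly null sequence in $L^2(Q)$ with $\liminf_n\|Y_n\|_{L^1(Q)}>0$. Then there are a subsequence $(Z_k)$ of $(Y_n)$ and constants $c,C>0$ such that, for all $N\ge1$ and $a\in\R^N$,
$$
\Big\|\sum_{k=1}^N a_kZ_k\Big\|_{L^2(Q)}\le C|a|
\qquad\text{and}\qquad
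\Big\|\sum_{k=1}^N a_kZ_k\Big\|_{L^1(Q)}\ge c|a| .
$$
\end{lemma}

\begin{proof}
After rescaling and discarding finitely many terms, we may assume that $Q$ is a probability measure and that $\E_QY_n^2\le1$ and $\E_Q|Y_n|\ge\delta$ for all $n$, where $0<\delta\le1$. Put $\e=\delta^2/20$. Choose the subsequence $(Z_k)$ inductively so that
\begin{equation}\label{orth}
|\E_Q(Z_kS)|\le\e2^{-k},\qquad |\E_Q(Z_k\arctan S)|\le\e2^{-k}
\end{equation}
for every $S=\sum_{j<k}a_jZ_j$ with all $|a_j|\le1$. This is possible because these $S$ form a compact subset of $L^2(Q)$, so do the functions $\arctan S$ (as $\arctan$ is Lipschitz), and $\E_Q(Y_nh)\to0$ uniformly for $h$ in any compact subset of $L^2(Q)$.

By homogeneity it suffices to consider $|a|=1$. Put $S_0=0$ and $S_k=\sum_{j\le k}a_jZ_j$. The first inequality in (\ref{orth}) gives, for $k\le N$,
\begin{equation}\label{upper}
\E_QS_k^2=\sum_{j\le k}\big(a_j^2\,\E_QZ_j^2+2a_j\E_Q(Z_jS_{j-1})\big)\le1+2\e\le2 ,
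\end{equation}
which proves the upper estimate.

For the lower estimate let $\Phi(x)=\int_0^x\arctan t\,dt$. Then $\Phi(0)=0$, $0\le\Phi(x)\le2|x|$ and $\Phi''(x)=1/(1+x^2)$. Between $S_{k-1}$ and $S_k$ we have $\Phi''\ge1/D_k$, where $D_k=1+S_{k-1}^2+S_k^2$. Hence Taylor's formula gives, pointwise,
\begin{equation}\label{taylor}
\Phi(S_k)-\Phi(S_{k-1})\ge a_kZ_k\arctan S_{k-1}+\frac{a_k^2}{2}\,\frac{Z_k^2}{D_k}.
\end{equation}
By the Cauchy--Schwarz inequality and (\ref{upper}),
$$
\E_Q\frac{Z_k^2}{D_k}\ge\frac{(\E_Q|Z_k|)^2}{\E_QD_k}\ge\frac{\delta^2}{5}.
$$
Integrate (\ref{taylor}), sum over $k\le N$ and use the second inequality in (\ref{orth}). The result is
\[
2\,\E_Q|S_N|\ge\E_Q\Phi(S_N)\ge-\e+\frac{\delta^2}{10}=\frac{\delta^2}{20}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

For $m=1,2,\dots$ put
$$
T_m(x)=\max\big(-m,\min(x,m)\big),\qquad V_m=\int_\R T_m(x)^2\,d\mu(x).
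$$
Thus $V_m\uparrow V$ as $m\to\infty$.

\medskip\noindent
\emph{Sufficiency.} Assume (\ref{cond}) and set
$$
K=\E(1+V)^{p/2}<\infty,\qquad w=(1+V)^{p/2-1},\qquad dQ=w\,dP .
$$
Then $0<w\le1$ a.s. For any random variable $h$ we have
\begin{equation}\label{sandwich}
\|h\|_{L^1(Q)}\le\|h\|_p\le K^{1/p-1/2}\,\|h\|_{L^2(Q)} .
\end{equation}
The first inequality holds because $w\le1$. The second is H\"older's inequality, with exponents $2/p$ and $2/(2-p)$, applied to
$$
|h|^p=(h^2w)^{p/2}\,\big((1+V)^{p/2}\big)^{1-p/2}.
$$

For each fixed $m$, Lemma \ref{test} gives
$$
\lim_{n\to\infty}\E\big(w\,T_m(X_n)^2\big)=\E(wV_m)<\E\big(w(1+V)\big)=K .
$$
We can therefore choose $n_1<n_2<\cdots$ so that the variables $Y_m=T_m(X_{n_m})$ satisfy $\|Y_m\|_{L^2(Q)}^2\le K$. By uniform integrability,
\begin{equation}\label{close}
\|X_{n_m}-Y_m\|_p^p\le\sup_n\E\big(|X_n|^p1_{\{|X_n|>m\}}\big)\longrightarrow0
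\qquad(m\to\infty).
\end{equation}
In particular, $(Y_m)$ is weakly null in $L^p$ and $\|Y_m\|_p\to1$.

We check the two remaining hypotheses of Lemma \ref{select}. For bounded $g$ we have $\int Y_mg\,dQ=\E(Y_mgw)\to0$. Since bounded functions are dense in $L^2(Q)$ and $(Y_m)$ is bounded there, $(Y_m)$ is weakly null in $L^2(Q)$. Next, if $\liminf_m\|Y_m\|_{L^1(Q)}$ were $0$, a subsequence of $(Y_m)$ would tend to $0$ $Q$-a.e., and so $P$-a.s. As the variables $|Y_m|^p\le|X_{n_m}|^p$ are uniformly integrable, this subsequence would tend to $0$ in $L^p$, contradicting $\|Y_m\|_p\to1$.

Lemma \ref{select} and (\ref{sandwich}) now yield an infinite set $I$ of positive integers and constants $c,C>0$ such that
$$
c|a|\le\Big\|\sum_{m\in I}a_mY_m\Big\|_p\le C|a|
$$
for all finitely supported $a=(a_m)_{m\in I}$. These inequalities persist when $I$ is replaced by an infinite subset, so by (\ref{close}) we may assume that $\sum_{m\in I}\|X_{n_m}-Y_m\|_p\le c/2$. Since $|a_m|\le|a|$, the triangle inequality gives
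$$
\frac c2\,|a|\le\Big\|\sum_{m\in I}a_mX_{n_m}\Big\|_p\le\Big(C+\frac c2\Big)|a| .
$$
Thus $(X_{n_m})_{m\in I}$ is the required subsequence.

\medskip\noindent
\emph{Necessity.} Suppose that some subsequence satisfies $\|\sum a_kX_{n_k}\|_p\le C|a|$ for all finitely supported $a$. We use Khintchine's inequality in the form
\begin{equation}\label{khin}
\Big(\sum_{k=1}^Nb_k^2\Big)^{p/2}\le3\cdot2^{-N}\sum_{r\in\{-1,1\}^N}\Big|\sum_{k=1}^Nr_kb_k\Big|^p
\qquad(b\in\R^N).
\end{equation}
(For $|b|=1$ and uniformly distributed $r$, the sum $\sum r_kb_k$ has second moment $1$ and fourth moment at most $3$. By H\"older's inequality its first absolute moment is at least $3^{-1/2}$, so its $p$-th absolute moment is at least $3^{-p/2}\ge1/3$.)

Let $\lambda_1,\dots,\lambda_N\ge0$ have sum $1$. Applying (\ref{khin}) with $b_k=\sqrt{\lambda_k}\,X_{n_k}(\omega)$ and integrating over $\Omega$, we obtain, for every $m$,
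\begin{equation}\label{convex}
\E\Big(\sum_{k=1}^N\lambda_kT_m(X_{n_k})^2\Big)^{p/2}
\le\E\Big(\sum_{k=1}^N\lambda_kX_{n_k}^2\Big)^{p/2}\le3C^p .
\end{equation}
Fix $m$. By Lemma \ref{test}, $T_m(X_{n_k})^2\to V_m$ weakly in $L^2(P)$ as $k\to\infty$. Mazur's lemma says that the weak limit of a sequence is a norm limit of finite convex combinations of its terms. Hence some sequence of convex combinations of the $T_m(X_{n_k})^2$ tends to $V_m$ in $L^2(P)$ and, after thinning, almost surely. Fatou's lemma and (\ref{convex}) give $\E V_m^{p/2}\le3C^p$. Letting $m\to\infty$, we conclude by monotone convergence that $\E V^{p/2}\le3C^p$, which proves (\ref{cond}). \qed

\begin{thebibliography}{99}

\bibitem{Al} D.~J. Aldous, Limit theorems for subsequences of arbitrarily-dependent sequences of random variables. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{40} (1977), 59--82.

\bibitem{AF} D.~J. Aldous and D.~H. Fremlin, Colacunary sequences in $L$-spaces. \emph{Studia Math.} \textbf{71} (1981/82), 297--304.

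\bibitem{BP} I. Berkes and E. P\'eter, Exchangeable random variables and the subsequence principle. \emph{Probab. Theory Related Fields} \textbf{73} (1986), 395--413.

\bibitem{BR} I. Berkes and H.~P. Rosenthal, Almost exchangeable sequences of random variables. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{70} (1985), 473--507.

\bibitem{BST} I. Berkes, E. Stefanescu and R. Tichy, Lacunary series, nonlinear functionals and Banach space structure. arXiv:2606.07055 (2026).

\bibitem{BT} I. Berkes and R. Tichy, The Kadec--Pe\l czy\'nski theorem in $L^p$, $1\le p<2$. \emph{Proc. Amer. Math. Soc.} \textbf{144} (2016), 2053--2066; arXiv:1506.07453.

\bibitem{Ga} V.~F. Gaposhkin, Lacunary series and independent functions. \emph{Russian Math. Surveys} \textbf{21} (1966), no.~6, 1--82.

\bibitem{HOS} R. Haydon, E. Odell and Th. Schlumprecht, Small subspaces of $L_p$. \emph{Ann. of Math.} \textbf{173} (2011), 169--209; arXiv:0711.3919.

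\bibitem{KP} M.~I. Kadec and A. Pe\l czy\'nski, Bases, lacunary sequences and complemented subspaces in the spaces $L_p$. \emph{Studia Math.} \textbf{21} (1961/62), 161--176.

\bibitem{Ko} J. Koml\'os, A generalization of a problem of Steinhaus. \emph{Acta Math. Acad. Sci. Hungar.} \textbf{18} (1967), 217--229.

\bibitem{Ma} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$. \emph{Ast\'erisque} \textbf{11} (1974).

\bibitem{Ro} H.~P. Rosenthal, On subspaces of $L^p$. \emph{Ann. of Math.} \textbf{97} (1973), 344--373.

\end{thebibliography}

\end{document}
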